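\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PPA}{\textsf{PPA}}

\title{Short Proofs of Tight Cut Bounds for\\ Imbalanced Consensus Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cuts of an interval are needed to obtain a subset that $n$ given probability measures all value at $\alpha$? For $\alpha=\ell/k$ in lowest terms, Goldberg and Li~\cite{GL} proved a worst-case lower bound of $\frac{2(k-1)}{k}\,n-O(1)$. We give a half-page proof of their theorem, in the slightly stronger form $\frac{2(k-1)}{k}(n-1)$. It needs no lemmas, and its only arithmetic is the inverse of $\ell$ modulo $k$.

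By a separate short argument we show that $\frac{2(k-1)}{k}\,n$ cuts suffice for every rational ratio. Goldberg and Li proved this for a subset of the rationals, and conjectured that their lower bound is tight for all of them.
\end{abstract}

\section{Introduction}

Many problems of fair division have solutions for topological reasons, provided that enough cuts are allowed. The standard example is \emph{consensus-halving}: with $n$ cuts, an interval can be divided into two shares that each of $n$ agents considers equally valuable~\cite{HR,SS}. Finding such a division is \PPA-complete~\cite{FG}. To pose the corresponding total search problem for unequal shares, one first has to know how many cuts guarantee a solution.

In \emph{imbalanced-consensus-division}, all the agents must value the first share at a prescribed number $\alpha$. Stromquist and Woodall~\cite{SW} showed that $2n$ cuts are always enough, and that little can be saved when $\alpha$ is irrational. Goldberg and Li~\cite{GL} found how the requirement grows with the denominator of a rational ratio: for $\alpha=\ell/k$, some instances need $\frac{2(k-1)}{k}\,n-k$ cuts. Our main purpose is to give a simpler proof of this theorem.

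\subsection{Our Contribution}

Section~\ref{sec:LB} proves the lower bound \cite[Theorem 3.1]{GL}, with the additive loss reduced from $k$ to less than $2$.

\begin{inftheorem}
For every ratio $\ell/k$ in lowest terms and every $n$, some instance with $n$ agents needs $\frac{2(k-1)}{k}(n-1)$ cuts.
\end{inftheorem}

The original proof encloses $\alpha$ between its two Farey neighbours, whose properties are established in two lemmas. It interleaves two families of agents, one for which $\alpha$ is rounded up and one for which it is rounded down, and matches their sizes to obtain a gadget with $k$ agents. The gadget is then copied and padded with dummy agents.

Our observation is that rounding is needed on one side only. The whole second family can be replaced by a \emph{single} agent, for whom a trivial estimate is enough. There are then no sizes to match, so the Farey neighbours, the gadget, the copies and the dummy agents all disappear.

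Section~\ref{sec:UB}, which is independent of Section~\ref{sec:LB}, treats the companion upper bound.

\begin{inftheorem}
For every ratio $\ell/k$, every instance with $n$ agents can be solved with at most $\frac{2(k-1)}{k}\,n$ cuts.
\end{inftheorem}

In \cite[Theorem 4.1]{GL} this bound is proved for a recursively defined set $Q^*$ of ratios, which misses $2/5$ and $4/9$, for example. A second induction gives a weaker bound for the other rationals. We handle all rational ratios by one argument, which confirms the conjecture in~\cite{GL} that the lower bound is tight. Together, the two bounds determine the worst case to within one cut. The computational results of~\cite{GL} are outside the scope of this paper.

\subsection{Background, Related Work}

The closest earlier work is~\cite{GL}, and we know of no other proof of its lower bound. We keep its counting principle, which compares the blocks that a solution touches with the blocks that it covers entirely. Playing one spread-out agent against $n-1$ concentrated ones is also a known idea. It underlies Segal-Halevi's lower bound of $2n-2$ cuts for cake-cutting with unequal entitlements~\cite{SH}; see also \cite[Section 3]{CNS}. Stromquist and Woodall~\cite{SW} have examples needing $2n-2$ cuts when $\alpha$ is irrational, and for certain rational $\alpha$ when $n$ is small. We rely on~\cite{GL} for these statements and have not compared their examples with our instance.

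For the upper bound, Goldberg and Li apply Alon's necklace-splitting theorem~\cite{Alon} repeatedly, each time keeping the share with the fewest pieces. We retain this averaging step, as well as Alon's device of treating one prime factor at a time. In place of Alon's theorem we use the topological theorem on which it rests~\cite{BSS,Dold}. The new step is to split integer-valued functions rather than sets, and to contract the space of splittings by sorting. The elementary sorting move is the shifting operation of extremal set theory~\cite{EKR}, and building equivariant maps from contractions is standard \cite[Section 6.2]{Mat}.

\section{Preliminaries}

\begin{definition}[$\alpha$-\textsc{Imbalanced-Consensus-Division}, $\alpha$-ICD]
An instance consists of non-atomic probability measures $\mu_1,\dots,\mu_n$ on the unit interval, one for each agent. A \emph{solution} is a finite union $A$ of intervals such that $\mu_i(A)=\alpha$ for all $i$. Its \emph{cuts} are the boundary points of $A$ in $(0,1)$.
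\end{definition}

In~\cite{GL} the measures are required to have piecewise constant densities, and our lower-bound instance has this form. We describe it by \emph{blocks}: an agent who gives a block weight $w$ spreads mass $w$ uniformly over it.

\section{Lower Bound}\label{sec:LB}

\begin{theorem}[Lower Bound]\label{thm:LB}
Let $\alpha=\ell/k\in[0,1]$ be in lowest terms. For every $n\ge1$ there is an instance of $\alpha$-ICD with $n$ agents and piecewise constant densities in which every solution has at least $\frac{2(k-1)}{k}(n-1)$ cuts.
\end{theorem}

\begin{proof}
We may assume $n,k\ge2$. Choose a positive integer $a$ with $a\ell\equiv1\pmod k$, so that
\[
  \lceil a\alpha\rceil-a\alpha=\frac{k-1}{k}.
\]
Divide the unit interval into $a(n-1)$ equal cells, and each cell into three equal blocks: a \emph{centre} and its two \emph{flanks} (Figure~\ref{fig:LB}). Each of the first $n-1$ agents owns $a$ of the centres, with weight $1/a$ each. The last agent owns all $2a(n-1)$ flanks, with equal weights.

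Let $A$ be a solution. Call a block \emph{touched} if $A$ meets it in positive length, and \emph{full} if $A$ covers its entire length. Each of the first $n-1$ agents has at least $\lceil a\alpha\rceil$ touched centres. The last agent values $A$ at $\alpha$, so at most $2a(n-1)\alpha$ flanks are full. Hence, among the flanks of touched centres, at least
\begin{equation}\label{eq:count}
  2(n-1)\lceil a\alpha\rceil-2(n-1)\,a\alpha=\frac{2(k-1)}{k}(n-1)
\end{equation}
are not full.

Each of these flanks accounts for a cut. Indeed, fix an interior point of $A$ inside each touched centre, and walk from it into each of its non-full flanks until first leaving $A$. Walks in different cells, or in opposite directions in the same cell, stop at different cuts.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.65cm,y=0.7cm]
  \foreach \x in {1,4,7}    \filldraw[fill=blue!50]  (\x,2) rectangle (\x+1,2.4);
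  \foreach \x in {10,13,16} \filldraw[fill=red!50]   (\x,1) rectangle (\x+1,1.4);
  \foreach \x in {0,2,3,5,6,8,9,11,12,14,15,17}
                            \filldraw[fill=black!20] (\x,0) rectangle (\x+1,0.4);
  \foreach \x in {0,3,...,18} \draw[dashed] (\x,-0.3) -- (\x,2.7);
  \node[left] at (-0.2,2.2) {Agent 1};
  \node[left] at (-0.2,1.2) {Agent 2};
  \node[left] at (-0.2,0.2) {Agent 3};
\end{tikzpicture}
\caption{The instance for $\alpha=2/5$ and $n=3$, with $a=3$. Dashed lines separate the cells. At least four centres are touched, and at most four of their eight flanks are full, so four cuts are needed.}
\label{fig:LB}
\end{figure}

\begin{remark*}
The left side of~\eqref{eq:count} is a lower bound for any real $\alpha\in(0,1)$ and any positive integer $a$. For irrational $\alpha$, we can make the fractional part of $a\alpha$ smaller than $1/(2n)$. This recovers the bound of $2n-2$ cuts from~\cite{SW}.
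\end{remark*}

\begin{remark*}
Like \cite[Theorem 3.1]{GL}, Theorem~\ref{thm:LB} concerns exact solutions. Goldberg and Li add that their instance tolerates an error $\varepsilon$ independent of $n$, and for this the second family of agents is useful. In our notation their argument reads as follows. Take $a<k$, $b=k-a$ and $c=\lfloor n/k\rfloor$. Alternate $abc$ centres with $abc$ gaps; let $bc$ agents own $a$ centres each, and $ac$ agents own $b$ gaps each. If $\varepsilon<1/(k\max\{a,b\})$, then at least $bc\lceil a\alpha\rceil$ centres are touched and at most $ac\lfloor b\alpha\rfloor$ gaps are full. An interval touching $j$ centres fills at least $j-1$ gaps, so $A$ has at least $bc\lceil a\alpha\rceil-ac\lfloor b\alpha\rfloor=c(k-1)$ intervals.
\end{remark*}

\section{Upper Bound}\label{sec:UB}

\begin{theorem}[Upper Bound]\label{thm:UB}
If $\alpha=\ell/k\in[0,1]$, every instance of $\alpha$-ICD with $n$ agents has a solution with at most $\frac{2(k-1)}{k}\,n$ cuts. If $\alpha\in[0,1]$ is irrational, it has a solution with at most $2n$ cuts.
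\end{theorem}

We quote one result, the Borsuk--Ulam theorem for $\Z_p$. Let $E_0=\Z_p$, and let $E_{N+1}$ be the join $E_N*\Z_p$, that is, $p$ cones over $E_N$ glued along their base. We write its points as $(x,t,j)\in E_N\times[0,1]\times\Z_p$, where $j$ is ignored if $t=0$ and $x$ is ignored if $t=1$. A generator $\omega$ of $\Z_p$ acts on $E_0$ by $\omega j=j+1$, and on $E_{N+1}$ by $\omega(x,t,j)=(\omega x,t,j+1)$. It acts on $p$-tuples by a cyclic shift. A map is \emph{equivariant} if it commutes with $\omega$.

\begin{theorem}[\cite{BSS,Dold}; see also {\cite[Section 6.2]{Mat}}]\label{thm:BU}
Let $p$ be prime. For every continuous equivariant map $(F_1,\dots,F_p)\colon E_{(p-1)n}\to(\R^n)^p$ there is a point $x$ with $F_1(x)=\dots=F_p(x)$.
\end{theorem}

Fix the measures $\mu_1,\dots,\mu_n$. All step functions below are defined on $[0,1)$, are right-continuous, and have finitely many jumps. The \emph{variation} of a scalar or vector step function is
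\[
  V(G)=\sum_{0<x<1}\|G(x)-G(x^-)\|,
\]
where $\|\cdot\|$ is the $1$-norm. For the indicator function of a set, this is the number of cuts.

Fix a prime $p$ and an integer-valued step function $f$. A \emph{splitting} of $f$ is a step function $G=(g_1,\dots,g_p)$ such that, at every point,
\[
  g_1+\dots+g_p=f\qquad\text{and}\qquad g_1,\dots,g_p\in\{\lfloor f/p\rfloor,\lceil f/p\rceil\}.
\]
Let $X_N$ be the set of splittings with $V(G)\le V(f)+2N$. It is invariant under $\omega$. We give it the metric $d(G,G')=\int\|G-G'\|\,d\nu$, where $\nu$ is Lebesgue measure plus $\mu_1+\dots+\mu_n$.

Exactly one splitting $S$ has nondecreasing coordinates at every point, namely $s_j=\lfloor(f+j-1)/p\rfloor$. Its coordinates jump only where $f$ does, and in the same direction. So $V(S)=V(f)$, and $S\in X_0$.

\begin{lemma}\label{lem:sort}
For each $N\ge0$ there is a continuous map $H\colon X_N\times[0,1]\to X_{N+1}$ with $H(G,0)=G$ and $H(G,1)=S$ for all $G$.
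\end{lemma}

\begin{proof}
A \emph{comparator} $\sigma\colon\Z^p\to\Z^p$ puts two specified adjacent coordinates in nondecreasing order. It does not increase distances in the $1$-norm. This is clear if it swaps the pair in both vectors or in neither. The remaining case is the inequality
\[
  |u-v|+|u'-v'|\le|u-v'|+|u'-v|\qquad(u\le u',\ v\le v').
\]
It follows from convexity, since $u-v$ and $u'-v'$ lie between $u-v'$ and $u'-v$ and have the same sum.

For $G\in X_N$ and $t\in[0,1]$, let $G^t$ be the splitting that equals $\sigma\circ G$ on $[0,t)$ and $G$ on $[t,1)$. No jump grows, except possibly the one at $t$ when $0<t<1$. That jump grows by at most $\|\sigma(G(t^-))-G(t^-)\|\le2$, because the coordinates of a splitting differ by at most $1$. Thus
\[
  G^0=G,\qquad G^t\in X_{N+1},\qquad G^1=\sigma\circ G\in X_N.
\]
This deformation is continuous, since $d(G^t,K^{t'})\le d(G,K)+2\nu([t,t'])$ for $t\le t'$, and $\nu$ is non-atomic.

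The deformation ends in $X_N$, so we can follow it with the one for another comparator. Do this along a fixed sequence of comparators that sorts every vector, such as bubble sort. Every $G$ ends at $S$.
\end{proof}

\begin{lemma}\label{lem:divide}
There is an integer-valued step function $g$ with $\lfloor f/p\rfloor\le g\le\lceil f/p\rceil$ such that
\[
  \int g\,d\mu_i=\frac1p\int f\,d\mu_i\quad\text{for all }i,
  \qquad\text{and}\qquad
  2n-V(g)\ge\frac{2n-V(f)}{p}.
\]
\end{lemma}

\begin{proof}
Define maps $\varphi_N\colon E_N\to X_N$ by $\varphi_0(j)=\omega^jS$ and
\[
  \varphi_{N+1}(x,t,j)=\omega^jH\bigl(\omega^{-j}\varphi_N(x),\,t\bigr),
\]
with $H$ from Lemma~\ref{lem:sort}. The right side is $\varphi_N(x)$ at $t=0$ and $\omega^jS$ at $t=1$. So, by induction, each $\varphi_N$ is well defined and continuous. It is also equivariant, since replacing $(x,j)$ by $(\omega x,j+1)$ leaves the argument of $H$ unchanged.

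Compose $\varphi_{(p-1)n}$ with the continuous equivariant map that replaces each coordinate $g_j$ of a splitting by the vector $(\int g_j\,d\mu_i)_{i=1}^n$. Theorem~\ref{thm:BU} yields a splitting in $X_{(p-1)n}$ for which these $p$ vectors agree. Each of its coordinates therefore has the required integrals. Since $\sum_jV(g_j)\le V(f)+2(p-1)n$, one coordinate $g$ satisfies $pV(g)\le V(f)+2(p-1)n$. This rearranges to the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Let $\alpha=\ell/k$. Start with the constant function $f=\ell$, which has variation $0$ and values in $\{0,\dots,k\}$. Apply Lemma~\ref{lem:divide} once for each prime factor of $k$, counted with multiplicity. The step for $p$ turns a function with values in $\{0,\dots,pm\}$ into one with values in $\{0,\dots,m\}$. So the final function $g$ is the indicator of a set $A$. It satisfies $\mu_i(A)=\ell/k$ for all $i$ and $2n-V(g)\ge2n/k$, as required.

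For irrational $\alpha$, take solutions for a sequence of rationals tending to $\alpha$. Each is described by $2n$ nondecreasing cut positions (put unused ones at $1$), and by whether its first piece belongs to $A$. Along a subsequence, this last choice is constant and the positions converge. The measures are non-atomic, so the limit is a solution for $\alpha$.
\end{proof}

\section{Future Work}

\paragraph*{The last cut}
Theorems~\ref{thm:LB} and~\ref{thm:UB} confine the worst-case number of cuts to an interval of length $2-2/k$. When $2n\equiv1\pmod k$, this interval contains just one integer. In general it may contain two, and we do not have a formula that decides between them.

\paragraph*{Finding a solution}
For $\alpha\in Q^*$, Goldberg and Li show that finding a solution with $\frac{2(k-1)}{k}\,n$ cuts lies in \PPA-$k$ under Turing reductions. By Theorem~\ref{thm:UB}, this search problem is total for every rational ratio. Our proof does not reduce it to division into equal shares, so their containment does not carry over directly. It would be interesting to know whether Lemma~\ref{lem:divide} can be carried out in \PPA-$p$.

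\begin{thebibliography}{CNS20}

\bibitem[Alo87]{Alon}
N.~Alon. Splitting necklaces. \emph{Advances in Mathematics}, 63(3):247--253, 1987.

\bibitem[BSS81]{BSS}
I.~B\'ar\'any, S.~B. Shlosman, and A.~Sz\H{u}cs. On a topological generalization of a theorem of Tverberg. \emph{Journal of the London Mathematical Society (2)}, 23:158--164, 1981.

\bibitem[CNS20]{CNS}
L.~Crew, B.~Narayanan, and S.~Spirkl. Disproportionate division. \emph{Bulletin of the London Mathematical Society}, 52, 2020. arXiv:1909.07141.

\bibitem[Dol83]{Dold}
A.~Dold. Simple proofs of some Borsuk--Ulam results. \emph{Contemporary Mathematics}, 19:65--69, 1983.

\bibitem[EKR61]{EKR}
P.~Erd\H{o}s, C.~Ko, and R.~Rado. Intersection theorems for systems of finite sets. \emph{Quarterly Journal of Mathematics}, 12:313--320, 1961.

\bibitem[FG18]{FG}
A.~Filos-Ratsikas and P.~W. Goldberg. Consensus halving is PPA-complete. In \emph{Proceedings of STOC}, 2018. arXiv:1711.04503.

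\bibitem[GL23]{GL}
P.~W. Goldberg and J.~Li. Consensus division in an arbitrary ratio. In \emph{Proceedings of ITCS}, 2023. Theorem numbers refer to arXiv:2202.06949.

\bibitem[HR65]{HR}
C.~R. Hobby and J.~R. Rice. A moment problem in $L_1$ approximation. \emph{Proceedings of the American Mathematical Society}, 16:665--670, 1965.

\bibitem[Mat03]{Mat}
J.~Matou\v{s}ek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem[Seg19]{SH}
E.~Segal-Halevi. Cake-cutting with different entitlements: How many cuts are needed? \emph{Journal of Mathematical Analysis and Applications}, 480, 2019. arXiv:1803.05470.

\bibitem[SS03]{SS}
F.~W. Simmons and F.~E. Su. Consensus-halving via theorems of Borsuk--Ulam and Tucker. \emph{Mathematical Social Sciences}, 45:15--25, 2003.

\bibitem[SW85]{SW}
W.~Stromquist and D.~R. Woodall. Sets on which several measures agree. \emph{Journal of Mathematical Analysis and Applications}, 108:241--248, 1985.

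\end{thebibliography}
\end{document}
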